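\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ED}{\mathbf{E}^{\mathrm D}}
\newcommand{\ND}{N^{\mathrm D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Joint Directional Water-Filling for Multi-Hop Energy Harvesting Communication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the nodes of a relay network run on harvested energy, the half-duplex constraint couples their power allocations. For two hops with an energy harvesting (EH) source and a non-EH relay, Luo, Zhang and Letaief showed that the optimal throughput is determined by the single-hop directional water-filling (DWF) solution of the source. In this paper, we remove the restrictions to one EH node and to two hops. For a time-division chain of any length, with arbitrary EH profiles at all nodes and finite or infinite data buffers, we prove that the throughput depends on the profiles only through the DWF curves of their nonnegative linear combinations. For discrete arrivals, the optimal powers need to change only at the breakpoints of these curves, which do not depend on the channels. For two EH nodes and an infinite buffer, we give a water-filling algorithm that finds the optimum by scalar searches. We also solve the case of one EH node with a finite battery. Exact examples show that the main theorem fails if the profiles are treated separately, if spatial reuse is allowed, or if a finite battery is combined with a second EH node.
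\end{abstract}

\section{Introduction}

Energy harvesting (EH) allows a wireless node to operate without battery replacement, but the node can spend energy only after it has arrived. On a single link, the best way to meet this constraint has a simple geometric description that is the same for all concave rate functions. With half-duplex relays, the nodes also compete for time, and each relay depends on its predecessor for data. We ask how much of the single-link geometry survives.

\subsection{Related Works and Motivations}

For a single link with an infinite battery, the optimal energy consumption curve is the greatest convex minorant of the EH profile \cite{YU}. With a finite battery it is a taut string \cite{TY}, a construction that also appears in \cite{ZM}. Both are instances of directional water-filling (DWF) \cite{Ozel}.

Half-duplex two-hop systems were studied in \cite{GD} for one energy arrival at the source, and in \cite{OE12} for two arrivals at each node. Luo, Zhang and Letaief \cite{LZL} allowed any number of arrivals at the source, with a non-EH relay. They moved each arrival back to the preceding breakpoint of the single-hop DWF curve, and proved that this relaxation does not increase the throughput \cite[Theorem 2]{LZL}. They left finite batteries for future work. Varan and Yener \cite{VY} showed that a relay with constant power or one energy arrival needs no data buffer.

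For many arrivals at both nodes, the closest work is that of Orhan and Erkip \cite{OE15}. They formulated the problem, including a finite relay buffer, as a convex program with variables for every arrival interval. From its optimality conditions they obtained monotonicity of the powers and conditions on the batteries and the buffer when a power changes. They also treated two parallel relays. Rezaee \emph{et al.} \cite{RMAA} solved the problem for any number of hops and general profiles when the relays are full-duplex, in which case it splits into single-hop problems.

To our knowledge, no counterpart of the theorem of \cite{LZL} has been found for a half-duplex relay that also harvests energy. The obvious candidate, which relaxes each profile by its own DWF curve, is false (Section~\ref{sec:ex1}).

\subsection{Contributions}

We consider $K$ hops that share the channel by time division, with EH at every node. Our main result, Theorem~\ref{thm:main}, is that the throughput is determined by the single-hop DWF curves of all nonnegative linear combinations of the $K$ profiles. It holds for arbitrary profiles, concave rate functions and buffer sizes, and it contains \cite[Theorem 2]{LZL}. For discrete arrivals, we call the breakpoints of these curves the joint DWF points. The optimal powers need to change only there (Theorem~\ref{thm:structure}). For $N$ independent and identically distributed (i.i.d.) arrivals with a density, this reduces the program of \cite{OE15}, and its $K$-hop version, from $N$ intervals to $O(\log^K N)$ on average.

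For two hops with smooth rate functions and an infinite buffer, we replace the convex program by a water-filling sweep with one unknown, found by bisection (Theorem~\ref{thm:sweep}). For one EH node with a finite battery, we prove that the single-hop taut string remains optimal, for any number of hops and with or without spatial reuse (Theorem~\ref{thm:battery}). Finally, we disprove the extensions of Theorem~\ref{thm:main} to spatial reuse and to finite batteries.

Section II describes the model. Sections III and IV treat throughput and completion time. Section V deals with finite batteries and spatial reuse, Section VI contains the examples, and Section VII concludes.

\section{System Model and Problem Formulation}

Node $1$ is a source with unlimited data, nodes $2,\dots,K$ are decode-and-forward relays, and node $K+1$ is the destination. Node $i$ sends to node $i+1$ over a static channel, at rate $g_i(P)$ when its power is $P$. Each $g_i$ is continuous, concave, nondecreasing and not identically zero, with $g_i(0)=0$ and $g_i(P)/P\to0$ as $P\to\infty$. A peak power $P_M$ is covered by using $g_i(\min\{P,P_M\})$. Relay $i$ can store $Q_i\in(0,\infty]$ bits. Vector inequalities are componentwise. Table~\ref{tab:not} collects the notation.

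\begin{table}
\caption{Main notations}\label{tab:not}
\centering
\begin{tabular}{|c||l|}
\hline
Symbols & Definition\\ \hline\hline
$K$, $T$ & Number of hops, deadline\\ \hline
$E_i(t)$, $D_i(t)$ & Energy harvested and data sent by node $i$ before $t$\\ \hline
$\cL$ & Data vectors allowed by the relay buffers\\ \hline
$V(\bE)$ & Optimal throughput for the profile $\bE$\\ \hline
$N$, $\ND$ & Numbers of arrival intervals and of joint DWF intervals\\ \hline
$\ED$ & Joint DWF EH profile\\ \hline
$R(\be)$ & Transmission time that must wait for energy beyond $\be$\\ \hline
\end{tabular}
\end{table}

\subsection{Energy Harvesting Model}

Let $E_i(t)$ be the energy harvested by node $i$ during $[0,t)$. It may be any finite, nondecreasing, left-continuous function with $E_i(0)=0$. The \emph{EH profile} $\bE=(E_1,\dots,E_K)$ is known in advance. Batteries are infinite until Section V.

The profile is a \emph{staircase} with \emph{epochs} $0=t_0<\dots<t_N=T$ if it is constant on each interval $(t_{k-1},t_k]$. The energy $\bE(t_k)$ is then available from time $t_{k-1}$. A non-EH node receives all its energy at time $0$.

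\subsection{Transmission Policy}

A policy consists of measurable powers $P_i(t)\ge0$, at most one of which is nonzero at any time. For $K=2$ this is exactly the half-duplex constraint. A \emph{stage} is an interval in which one node transmits. Let $D_i(t)=\int_0^t g_i(P_i(u))\,du$. Data causality and the buffer sizes require $\mathbf D(t)=(D_1(t),\dots,D_K(t))$ to lie in
\[
\cL=\{\bx\in\mathbb R_+^K:\ 0\le x_{i-1}-x_i\le Q_i,\ 2\le i\le K\}.
\]
This set is closed and convex, and it is closed under componentwise maximum. It is also preserved when the same map $u\mapsto\min\{u,D\}$ or $u\mapsto(u-\delta)^+$ is applied to all coordinates.

\begin{lem}\label{lem:moves}
If $\bx\le\bx'$ both lie in $\cL$, one can pass from $\bx$ to $\bx'$ inside $\cL$ by finitely many moves, each increasing one coordinate.
\end{lem}
\begin{IEEEproof}
By subdividing the segment, we may assume that $\delta_i=x_i'-x_i$ satisfies $\delta_{i-1}+\delta_i\le Q_i$. We move each coordinate once. If $x_{i-1}-x_i\ge\delta_i$, buffer $i$ stays within its limits when $i$ moves before $i-1$. Otherwise $x_{i-1}-x_i+\delta_{i-1}\le Q_i$, and it stays within its limits when $i-1$ moves before $i$. These requirements orient the edges of a path, so some order satisfies all of them.
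\end{IEEEproof}

\subsection{Problem Formulation}

Following \cite{LZL}, we call the throughput problem RMAX:
\[
V(\bE)=\sup D_K(T)\quad\text{s.t.}\quad \int_0^tP_i(u)\,du\le E_i(t),\quad \mathbf D(t)\in\cL\quad\text{for all } i \text{ and } t\le T.
\]
Problem TMIN asks for the smallest deadline by which a given amount $D$ can be delivered under the same constraints.

For a staircase, let $y_{i,k},e_{i,k},d_{i,k}\ge0$ be the time, energy and data of node $i$ in the $k$-th interval. As in \cite{OE15} for $K=2$, RMAX is the convex program
\begin{subequations}\label{eq:P}
\begin{align}
\max\ \textstyle\sum_k d_{K,k}\quad\text{s.t.}\quad
& d_{i,k}\le y_{i,k}\,g_i(e_{i,k}/y_{i,k}),\label{eq:Pa}\\
& \textstyle\sum_i y_{i,k}\le t_k-t_{k-1},\label{eq:Pb}\\
& \textstyle\sum_{l\le k}e_{i,l}\le E_i(t_k),\label{eq:Pc}\\
& \textstyle\bigl(\sum_{l\le k}d_{i,l}\bigr)_{i=1}^K\in\cL,\label{eq:Pd}
\end{align}
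\end{subequations}
where the right side of \eqref{eq:Pa} is $0$ if $y_{i,k}=0$. Indeed, every policy gives a feasible point by Jensen's inequality. Conversely, Lemma~\ref{lem:moves} realizes every feasible point in finitely many stages, with node $i$ using the least power of rate $d_{i,k}/y_{i,k}$. The feasible set is compact, so the supremum is attained for staircases.

\section{Short-term Throughput Maximization}

We first define a relaxed profile that accounts for all nodes together. We then describe its optimal policy, and show that the original profile achieves the same throughput.

\subsection{The Joint DWF EH Profile}

The DWF curve of a scalar profile is its greatest convex minorant on $[0,T]$. For $\bc\in\mathbb R_+^K$, define
\begin{equation}\label{eq:Phi}
\Phi_{\bE}(\bc)=\min_{0\le t\le T}\{\bc\cdot\bE(t)-t\}.
\end{equation}
By Legendre duality, knowing $\Phi_\bE$ is the same as knowing the DWF curves of all the scalar profiles $\bc\cdot\bE$.

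For a staircase, the \emph{joint DWF points} are $0$, $T$, and the epochs at which the DWF curve of some $\bc\cdot\bE$ changes slope. Equivalently, an interior epoch is a joint DWF point if it is the unique minimizer in \eqref{eq:Phi} for some $\bc\ge\mathbf 0$. This can be tested by a linear program, and it involves neither the $g_i$ nor the $Q_i$. Write these points as $0=t_0^{\mathrm D}<\dots<t^{\mathrm D}_{\ND}=T$. The \emph{joint DWF EH profile} is the staircase
\[
\ED(t)=\bE(t_k^{\mathrm D})\quad\text{for } t\in(t_{k-1}^{\mathrm D},t_k^{\mathrm D}].
\]

\begin{lem}\label{lem:hull}
$\ED\ge\bE$ and $\Phi_{\ED}=\Phi_\bE$.
\end{lem}
\begin{IEEEproof}
The inequality holds because $\bE$ is nondecreasing. For a staircase, the minimum in \eqref{eq:Phi} is attained only at epochs. The latest minimizer for $\bE$ and $\bc$ is the unique minimizer for $(1-\epsilon)\bc$ when $\epsilon>0$ is small, so it is a joint DWF point. Hence both functions are minima over the joint DWF points, where the two profiles agree.
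\end{IEEEproof}

\subsection{Throughput Upper Bound from the Joint DWF EH Profile}

By Lemma~\ref{lem:hull}, $V(\bE)\le V(\ED)$. To study this bound, we index the powers by data instead of time. A \emph{plan} for $D$ bits consists of nondecreasing functions $p_i:(0,D)\to(0,\infty)$, where $p_i(u)$ is the power with which node $i$ sends bit $u$. The energy for the first $x$ bits and the time for the remaining bits are
\[
\varepsilon_i(x)=\int_0^x\frac{p_i(u)}{g_i(p_i(u))}\,du,\qquad
\rho_i(x)=\int_x^D\frac{du}{g_i(p_i(u))},
\]
and we require them to be finite. Both $P/g_i(P)$ and $g_i(P)$ are nondecreasing. Therefore $\varepsilon_i$ is convex and strictly increasing, and $\rho_i$ is convex and strictly decreasing.

The data vectors that can be reached with energies $\be\ge\mathbf 0$ form the set
\[
\cL(\be)=\{\bx\in\cL\cap[0,D]^K:\ \varepsilon_i(x_i)\le e_i\text{ for all }i\}.
\]
It is compact, contains $\mathbf 0$, and is closed under maximum. So it has a greatest element $\bar\bx(\be)$, which is nondecreasing in $\be$. Put
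\begin{equation}\label{eq:R}
R(\be)=\sum_i\rho_i(\bar x_i(\be))=\min_{\bx\in\cL(\be)}\sum_i\rho_i(x_i).
\end{equation}
The second expression shows that $R$ is nonincreasing, convex and lower semicontinuous. We say that the plan \emph{fits} $\bE$ if
\begin{equation}\label{eq:fit}
t+R(\bE(t))\le T\quad\text{for all }t\in[0,T].
\end{equation}
For a staircase it suffices to check the epochs. Condition \eqref{eq:fit} is a continuous form of the classical feasibility test for one machine with release dates and precedence constraints; see \cite{Lawler} for the time-reversed problem.

\begin{lem}\label{lem:plan}
If a feasible policy delivers $D>0$ bits, then some plan for $D$ bits fits $\bE$. Conversely, if a plan for $D$ bits fits $\bE$, then $V(\bE)\ge D$. If $\bE$ is also a staircase, the plan can be executed by time $T$ in finitely many stages.
\end{lem}
\begin{IEEEproof}
Stop every node after its first $D$ bits, which keeps $\mathbf D(t)$ in $\cL$. Regard the power of node $i$ as a function of the bit index, and let $p_i$ be its nondecreasing rearrangement. Among all sets of $x$ bits, those with the lowest powers take the least energy and the most time. Hence $\varepsilon_i(D_i(t))\le E_i(t)$, and node $i$ transmits for at least $\rho_i(D_i(t))$ after time $t$. The nodes transmit at disjoint times, so
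\[
R(\bE(t))\le\sum_i\rho_i(D_i(t))\le T-t.
\]

For the converse, take a grid $0=t_0<\dots<t_N=T$, and write $\bx^k=\bar\bx(\bE(t_k))$ and $R_k=R(\bE(t_k))$. Then $\bx^0=\mathbf 0$. By \eqref{eq:fit}, $R_N=0$, so $\bx^N=(D,\dots,D)$. Using Lemma~\ref{lem:moves} and the powers of the plan, pass from $\bx^{k-1}$ to $\bx^k$. This takes time $R_{k-1}-R_k$, and we do it during $[T-R_{k-1},T-R_k]$.

By \eqref{eq:fit}, this step starts no earlier than $t_{k-1}$, and the total energy used by its end is at most $\bE(t_k)$. If the grid consists of the epochs of a staircase, the schedule is therefore feasible. For a general profile, take a grid of mesh $\delta$, delay the schedule by $\delta$, and cut it off at $T$. It is then feasible, and it loses at most $\delta\,g_K(E_K(T)/\delta)$ bits, which tends to $0$ with $\delta$.
\end{IEEEproof}

Call a node \emph{blocked} at time $t$ if its battery is empty before any arrival at $t$, or it has no data to send, or the buffer of its successor is full. The source has no data to send once it has sent the $D$ bits of the plan.

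\begin{thm}\label{thm:structure}
Let $\bE$ be a staircase with $V(\ED)>0$. There is a plan for $V(\ED)$ bits that fits $\ED$, such that every feasible execution of it by time $T$ has the following properties:

1) Each node uses at most one nonzero power in each joint DWF interval, and these powers are nondecreasing.

2) A node changes its power only across a joint DWF point at which all $K$ nodes are blocked.
\end{thm}
\begin{IEEEproof}
See Appendix 1.
\end{IEEEproof}

\begin{rem}
For $K=2$, monotonicity and conditions at a power change are in \cite{OE12,OE15}. Theorem~\ref{thm:structure} extends them to $K$ hops and locates the possible changes in advance. In contrast to \cite[Theorem 1]{LZL}, a relay may hold data at such a change, because it may be blocked by its battery.
\end{rem}

\subsection{Achievability of the Upper Bound with the Original EH Profile}

The convexity of $R$ now gives the main result.

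\begin{thm}\label{thm:main}
Fix any $K$, rate functions $g_i$ and buffer sizes $Q_i$.

1) Let $\bE$ and $\bE'$ be arbitrary profiles with $\Phi_\bE\le\Phi_{\bE'}$. Then every plan that fits $\bE$ also fits $\bE'$, and $V(\bE)\le V(\bE')$. In particular, $V(\bE)$ depends on $\bE$ only through $\Phi_\bE$.

2) If $\bE$ is a staircase, then $V(\bE)=V(\ED)$. Every optimal plan for $\ED$ can be executed under $\bE$ in finitely many stages, with the same powers and transmission times. In particular, some optimal policy for $\bE$ has both properties in Theorem~\ref{thm:structure}.
\end{thm}
\begin{IEEEproof}
Take a plan that fits $\bE$, a time $t'\in[0,T]$ and $\eta>0$, and put $\be=\bE'(t')+(\eta,\dots,\eta)$. This is an interior point of the domain of the convex nonincreasing function $R$. So $R$ has a subgradient $-\bc$ there, with $\bc\ge\mathbf 0$. For every $t$,
\[
T\ge t+R(\bE(t))\ge R(\be)+\bc\cdot\be-\bigl(\bc\cdot\bE(t)-t\bigr).
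\]
Maximizing over $t$ gives
\[
T\ge R(\be)+\bc\cdot\be-\Phi_\bE(\bc)\ge R(\be)+\bc\cdot\be-\Phi_{\bE'}(\bc)\ge R(\be)+t',
\]
where the last step uses $\Phi_{\bE'}(\bc)\le\bc\cdot\bE'(t')-t'\le\bc\cdot\be-t'$. Letting $\eta\to0$, lower semicontinuity gives $t'+R(\bE'(t'))\le T$. The plan thus fits $\bE'$, and Part 1 follows from Lemma~\ref{lem:plan}.

By Lemma~\ref{lem:hull}, $\bE$ and $\ED$ are fitted by the same plans, so Lemma~\ref{lem:plan} gives the first two claims of Part 2. An execution under $\bE$ is also feasible under $\ED$, with the same battery contents at the joint DWF points. This gives the last claim.
\end{IEEEproof}

The proof is constructive, and it yields Algorithm~\ref{alg:general}.

\begin{algorithm}
\caption{Optimal solution of RMAX for a staircase profile}\label{alg:general}
1) Find the joint DWF points and form $\ED$.

2) Solve \eqref{eq:P} for $\ED$, and let $D$ be its value.

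3) Keep the first $D$ bits of each node and sort them by power. This gives a plan.

4) For $k=1,\dots,N$, pass from $\bar\bx(\bE(t_{k-1}))$ to $\bar\bx(\bE(t_k))$ by Lemma~\ref{lem:moves}, during $[T-R(\bE(t_{k-1})),\,T-R(\bE(t_k))]$.
\end{algorithm}

\begin{rem}
Suppose that only node $j$ is an EH node. The others add a nonnegative constant to $\bc\cdot\bE(t)$ for $t>0$, so the joint DWF points are those of $E_j$ alone. For $K=2$, $j=1$ and $Q_2=\infty$, Part 2 is \cite[Theorem 2]{LZL}.
\end{rem}

\begin{cor}
Suppose that the $N$ vectors $(t_k-t_{k-1},\bE(t_k)-\bE(t_{k-1}))$ are i.i.d.\ with a density on $\mathbb R^{K+1}$. For fixed $K$ and $N\to\infty$, the expected value of $\ND$ is at most $(2/K!+o(1))(\ln N)^K$.
\end{cor}
\begin{IEEEproof}
Each joint DWF point gives a vertex of the convex hull of the random walk $(t_k,\bE(t_k))$. For an $N$-step walk in $\mathbb R^d$ whose steps are i.i.d.\ with a density, the expected number of vertices is asymptotic to $2(\ln N)^{d-1}/(d-1)!$, by Theorem 1.2 of \cite{KVZ} and the remarks after it. Take $d=K+1$.
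\end{IEEEproof}

\subsection{A Water-Filling Algorithm for Two EH Nodes}\label{sec:sweep}

Let $K=2$ and $Q_2=\infty$. In this subsection, each $g_i$ is strictly concave and differentiable on $(0,\infty)$, and $h_i(P)=g_i(P)-Pg_i'(P)$ is unbounded. This holds for $\log(1+\gamma_iP)$. Then $g_i$ is unbounded and $h_i$ is an increasing bijection of $(0,\infty)$.

The profile is a staircase, which may be $\ED$, and both nodes receive positive energy at $t_0,\dots,t_{N-1}$. A zero arrival can be approximated by a small one, since the value of \eqref{eq:P} is continuous from above in the arrivals by compactness.

To a pair of positive powers $(P_1,P_2)$ we attach the \emph{prices}
\begin{equation}\label{eq:prices}
\mu=\frac{h_2(P_2)}{h_1(P_1)+h_2(P_2)},\quad \lambda=\mu g_1'(P_1),\quad \nu=(1-\mu)g_2'(P_2),\quad \tau=\mu h_1(P_1)
\end{equation}
of buffered data, source energy, relay energy and time. They satisfy
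\begin{equation}\label{eq:tau}
\max_{p\ge0}\{\mu g_1(p)-\lambda p\}=\max_{p\ge0}\{(1-\mu)g_2(p)-\nu p\}=\tau,
\end{equation}
and the unique maximizers are $P_1$ and $P_2$. Either $(\mu,\tau)$ or $(\mu,\nu)$ determines the pair.

Lowering one of $\mu,\nu$ with the other fixed strictly raises $P_2$, hence $\tau=(1-\mu)h_2(P_2)$, hence $P_1$. It therefore strictly lowers $\lambda$. As $\nu\to0$, both powers and $\tau$ tend to infinity. As $\mu\to0$, $P_1$ tends to infinity and $\tau$ stays bounded.

Just before the arrivals at an epoch, let $s$, $q$ and $r$ be the contents of the source battery, the relay buffer and the relay battery. The state is \emph{blocked} if $s=0$ and $qr=0$. Start from a blocked state at $t_k$, and let $(a,b)=\bE(t_l)-\bE(t_k)$ for $l>k$. With constant powers, these arrivals keep the channel busy for a total time
\begin{equation}\label{eq:W}
W_l=\frac a{P_1}+\min\Bigl\{\frac{r+b}{P_2},\ \frac{q+a\,g_1(P_1)/P_1}{g_2(P_2)}\Bigr\},
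\end{equation}
after which the state is blocked again. Call the pair \emph{admissible} if $W_l\ge t_l-t_k$ for all $l>k$. Serving the arrivals in order, as in Lemma~\ref{lem:plan}, shows that an admissible pair can be used from $t_k$ to $T$ without idling. Algorithm~\ref{alg:sweep} raises the powers as far as admissibility allows, by lowering the price of an empty store.

\begin{algorithm}
\caption{Sweep$(\theta)$, for $0<\theta<1$}\label{alg:sweep}
Set $k=0$, $q=r=0$ and $\mu=\theta$, with powers close to zero.

\textbf{While} $k<N$

\quad If $r=0$, lower $\nu$; otherwise lower $\mu$. Stop at the last admissible pair.

\quad Let $l$ be the largest index with $W_l=t_l-t_k$. Use this pair on $[t_k,t_l]$.

\quad Update $q$ and $r$ to the blocked state at $t_l$, and set $k=l$.

\textbf{End while}
\end{algorithm}

Each step is well defined. It starts from a pair for which all the inequalities are strict, because the times \eqref{eq:W} add over consecutive steps and $l$ was maximal. In the chosen direction, every $W_l$ decreases continuously and strictly to $0$.

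\begin{thm}\label{thm:sweep}
There is $\theta^*\in(0,1)$ such that Sweep$(\theta)$ ends with $r>0$ if $\theta<\theta^*$, and with $q>0$ if $\theta>\theta^*$. Moreover, Sweep$(\theta^*)$ has a step that ends with $q=r=0$. Up to the end of the first such step, it is the initial part of an optimal policy.
\end{thm}
\begin{IEEEproof}
See Appendix 2.
\end{IEEEproof}

\begin{rem}
We can thus find $\theta^*$ by bisection, follow the sweep until all three stores are empty, and restart on the remaining interval. In exact arithmetic, this solves RMAX with at most $N$ bisections. Each trial sweep solves at most $N$ monotone scalar equations.
\end{rem}

\section{Transmission Completion Time Minimization}

As in \cite{LZL,RMAA}, TMIN reduces to RMAX. Let $V_T$ be the throughput for deadline $T$, and suppose that every bounded interval contains finitely many arrivals and no other harvesting.

\begin{cor}
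Let $0<D\le V_{T'}$ for some $T'$. The minimum completion time is the least $T^*$ with $V_{T^*}=D$, and Algorithm~\ref{alg:general} with deadline $T^*$ attains it. Some optimal policy changes its powers only at the joint DWF points of $[0,T^*]$.
\end{cor}
\begin{IEEEproof}
For $T<U$, cutting a policy off at $T$ and using Jensen's inequality gives
\[
0\le V_U-V_T\le(U-T)\,g_K\bigl(E_K(U)/(U-T)\bigr).
\]
So $V_T$ is continuous and nondecreasing, with $V_0=0$. Hence $T^*$ exists and can be found by bisection. Now apply Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Finite Battery and Spatial Reuse}

We now change the model in two ways, for staircase profiles. First, let only hops that lie within a block of $m$ consecutive hops exclude each other. Thus $m=K$ is the model above, and $m=2$ keeps only the half-duplex constraints. For $m<K$ we allow arbitrarily fast time sharing. The throughput is then defined by \eqref{eq:P}, with the sum in \eqref{eq:Pb} taken over each block of $m$ consecutive hops.

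Second, let node $j$ be the only EH node, with battery capacity $B\in(0,\infty]$. We truncate each arrival to $B$, since the excess is always lost. Let $X_k=\sum_{l\le k}e_{j,l}$ include discarded energy, as \eqref{eq:Pa} permits. The constraint \eqref{eq:Pc} for node $j$ becomes
\begin{equation}\label{eq:tube}
X_0=0,\qquad E_j(t_{k+1})-B\le X_k\le E_j(t_k)\quad(0<k<N),\qquad X_N=E_j(T).
\end{equation}
The single-hop solution \cite{TY,ZM} is the \emph{taut string} $X^*$, the unique minimizer of
\[
F(X)=\sum_k\frac{(X_k-X_{k-1})^2}{t_k-t_{k-1}}
\]
subject to \eqref{eq:tube}. We view $X$ as the polygon through the points $(t_k,X_k)$.

\begin{thm}\label{thm:battery}
For all $K$, $m$, $j$, rate functions and buffer sizes, RMAX has an optimal solution with $X=X^*$ in which every node has a constant power and time share on each straight piece of $X^*$. The throughput equals the value of the program on these pieces, with the energies of node $j$ fixed to the increments of $X^*$. In particular, it depends on $E_j$ and $B$ only through $X^*$.
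\end{thm}
\begin{IEEEproof}
Let $\mathbf Z_k$ be the vector of cumulative times, energies and data of all nodes at $t_k$. The rate and time constraints say that $(t_k-t_{k-1},\mathbf Z_k-\mathbf Z_{k-1})$ lies in a fixed convex cone. The buffer constraints and the budgets of the non-EH nodes say that $\mathbf Z_k$ lies in a fixed convex set. Hence replacing a stretch of $\mathbf Z$ by its linear interpolation in time preserves the throughput and every constraint except possibly \eqref{eq:tube}. So does moving part of the way toward that interpolation.

Choose an optimal solution that minimizes $F(X)$. Suppose that the slope of $X$ increases at $t_k$ while the upper bound in \eqref{eq:tube} is slack, or decreases while the lower bound is slack. Move $\mathbf Z_k$ slightly toward the interpolation of $\mathbf Z_{k-1}$ and $\mathbf Z_{k+1}$. This preserves \eqref{eq:tube} and lowers $F$, a contradiction. The slope therefore increases only at the upper bound and decreases only at the lower bound. These are the optimality conditions for minimizing $F$ subject to \eqref{eq:tube}, so $X=X^*$.

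Now interpolate $\mathbf Z$ linearly on each straight piece of $X^*$. This leaves $X$ unchanged and gives the required solution. Conversely, every feasible point of the program on these pieces interpolates to a feasible solution with $X=X^*$.
\end{IEEEproof}

\begin{rem}
For $K=m=2$ and $j=1$, this is the finite-battery version of \cite[Theorem 2]{LZL}. The analogous fact for a broadcast channel, that the total power follows the single-hop solution, is in \cite{OYU}.
\end{rem}

\section{Numerical Examples}

The following exact examples show the limits of Theorem~\ref{thm:main}. All data buffers are infinite.

\subsection{Separate DWF Profiles Are Not Enough}\label{sec:ex1}

Let $K=2$, $g_1(P)=g_2(P)=\sqrt P$ and $T=16$. The source and the relay receive $9$ and $1$ units at time $0$, and $4$ and $20$ units at time $10$.

Sweep$(1/2)$ uses $P_1=P_2=1$ on $[0,10]$, where the source sends $9$ bits and the relay sends $1$. It then uses $P_1=P_2=4$, and the nodes send $2$ and $10$ bits. It ends with $q=r=0$, so $\theta^*=1/2$ and $V=11$.

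The source changes its power at time $10$, although its own DWF curve is a straight line. Relaxing each profile separately would give the source all $13$ units at time $0$. It could then send $\sqrt{130}$ bits by time $10$, and the relay could deliver $\sqrt{126}>11$ of them.

\subsection{Spatial Reuse}

We show that $V(\bE)=V(\ED)$ can fail for every $2\le m<K$. Let $T=10$ and $n=m+1$. Nodes $1$, $2$ and $n$ have rate $\min\{P,1\}$. Nodes $1$ and $2$ each receive $2$ units at times $0$ and $6$, and node $n$ receives $2$ units at times $4$ and $7$. Any other node is a non-EH node with $4$ units and rate $M\min\{P,1\}$, where $M>15m$.

Hops $1$ and $2$ exclude each other, so
\[
2D_2(7)\le D_1(7)+D_2(7)\le D_1(6)+D_2(6)+1\le5.
\]
Hops $2$ and $n$ exclude each other, and $D_n(7)\le2$, so
\[
2D_n(10)\le D_2(10)+D_n(10)\le D_2(7)+D_n(7)+3\le15/2.
\]
Hence $V(\bE)\le15/4$.

Since $\bE(7)\ge(\bE(4)+\bE(10))/2$, time $7$ is not a joint DWF point. Under $\ED$, all energy is therefore available by time $6$. Run hops $1$ and $2$ at rate $1/2$ on $[0,4]$, hop $n$ at rate $1$ on $[4,6]$, and all three at rate $1/2$ on $[6,10]$. Each other hop forwards data as it arrives, using a time share of at most $1/M$. No block contains both hop $1$ and hop $n$, so dividing all time shares by $1+m/M$ makes this schedule feasible. Hence $V(\ED)\ge4/(1+m/M)>15/4$.

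\subsection{A Finite Battery Together with a Second EH Node}

Theorems~\ref{thm:main} and~\ref{thm:battery} suggest a common generalization: that the throughput is determined by the single-hop solutions for all profiles $\bc\cdot\bE$ with battery capacities $\sum_ic_iB_i$, where $B_i\in(0,\infty]$ and $0\cdot\infty=0$. This is false.

Let $K=2$, $g_1(P)=g_2(P)=\min\{P,1\}$, $T=20$, $B_1=6$ and $B_2=\infty$. The relay receives $10$ units at time $10$. The source receives $6$ units at each of the times $0,1,2$, and $2$ units at a time $u\in\{8,9\}$.

For both values of $u$, the taut string of the source is the polygon through $(0,0)$, $(2,12)$ and $(20,20)$. This covers $c_2=0$. For $c_2>0$ the combined battery is infinite. The two profiles differ only for $t\in(8,9]$, where both satisfy $\bE(t)\ge(t/10)\bE(10)$. So their DWF curves also agree for $c_2>0$.

If $u=8$, the source can transmit throughout $[0,10]$ and the relay throughout $[10,20]$, so $V=10$. If $u=9$, the source sends at most $2+6+1=9$ bits by time $10$, and the relay sends none. Then $2V\le9+10$, so $V<10$.

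\section{Conclusions}

The reduction of \cite{LZL} to single-hop DWF extends to time-division chains of any length with EH at all nodes, provided that DWF is applied to all nonnegative combinations of the profiles. The resulting points determine the throughput and the possible power changes for every choice of rate functions and buffers. Two EH nodes admit an explicit water-filling algorithm, and a single EH node follows its single-hop solution even with a finite battery or spatial reuse.

For several EH nodes with finite batteries or spatial reuse, we have ruled out the natural extensions but have not found a replacement. For $K>2$ or a finite buffer, our method still solves a convex program on the joint DWF points.

\section*{Appendix 1\quad Proof of Theorem \ref{thm:structure}}

Let $D=V(\ED)$. Consider the optimal points of \eqref{eq:P} for $\ED$ at which every node sends exactly $D$ bits. They form a nonempty compact set. Choose one that minimizes the lower semicontinuous function $\sum_{i,k}d_{i,k}^2/y_{i,k}$, with $0/0=0$. Realize it with the least powers that give its rates, and sort the bits as in Lemma~\ref{lem:plan}. We obtain a plan of step functions that fits $\ED$, and the minimum equals
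\[
J=\sum_i\int_0^Dg_i(p_i(u))\,du.
\]
Any other plan for $D$ bits that fits $\ED$ can be executed and then averaged over each interval. By the Cauchy--Schwarz inequality, the resulting point has $\sum d_{i,k}^2/y_{i,k}$ at most the value of $J$ for that plan. So our plan minimizes $J$ among all such plans.

Call a joint DWF point $t$ \emph{tight} if $t+R(\bE(t))=T$. We claim that for every jump $u$ of $p_i$, some tight point has $\bar x_i(\bE(t))=u$.

Suppose not, and let $v<v'$ be the rates on the two sides of $u$. For small $\delta$, send the bits in the window $(u-\delta,u+\delta)$ at the harmonic mean of $v$ and $v'$, with the least power of that rate. The powers remain nondecreasing, and $J$ strictly decreases. The time spent on the window is unchanged. Its energy does not increase, since the least power is a convex function of the rate. Outside the window, $\rho_i$ is therefore unchanged and $\varepsilon_i$ is no larger.

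At a tight point, the old $\bar x_i$ lies outside the window if $\delta$ is small. The old $\bar\bx$ is then still feasible in \eqref{eq:R}, and $R$ does not increase. At any other joint DWF point, use the vector $(\bar\bx-2\delta)^+$ in \eqref{eq:R}. It is feasible, because $\bar x_i$ and $(\bar x_i-2\delta)^+$ cannot both lie in the window, and the new $\varepsilon_i$ is increasing. Thus $R$ increases by only $O(\delta)$ there. The new plan fits $\ED$ for small $\delta$, which contradicts the minimality of $J$. This proves the claim.

Now take any feasible execution and a tight point $t$, and write $\bar\bx=\bar\bx(\bE(t))$. We have $\mathbf D(t)\le\bar\bx$ and
\[
\sum_i\rho_i(D_i(t))\le T-t=\sum_i\rho_i(\bar x_i).
\]
The $\rho_i$ are strictly decreasing, so $\mathbf D(t)=\bar\bx$. Every jump of $p_i$ is therefore equal to $D_i(t)$ at a tight point, which gives Property 1. No coordinate of $\bar\bx$ can be increased within $\cL(\bE(t))$, so every node is blocked at $t$. This gives Property 2.

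\section*{Appendix 2\quad Proof of Theorem \ref{thm:sweep}}

For a feasible point of \eqref{eq:P}, let $\sigma_k=(s_k,q_k,r_k)$ be the state at $t_k$. A \emph{priced policy} is a feasible point with no idle time, together with vectors
\[
\pi_k=(\lambda_k,\mu_k,\nu_k),\qquad \pi_1\ge\dots\ge\pi_{N+1}\ge\mathbf 0,
\]
that satisfy two conditions for $k\le N$:

(a) $\pi_k$ has the form \eqref{eq:prices}, and in interval $k$ each node that transmits uses the corresponding power and rate, while a silent node spends no energy.

(b) $(\pi_k-\pi_{k+1})\cdot\sigma_k=0$, so a price drops only when its store is empty.

Every sweep is a priced policy, with $\pi_{N+1}=\pi_N$.

Let $(a_k,b_k)=\bE(t_k)-\bE(t_{k-1})$. For any feasible point, summation by parts gives
\begin{align}
\sum_kd_{2,k}+\pi_{N+1}\cdot\sigma_N={}&\sum_k\bigl[\mu_kd_{1,k}-\lambda_ke_{1,k}+(1-\mu_k)d_{2,k}-\nu_ke_{2,k}\bigr]\nonumber\\
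&+\sum_k(\lambda_ka_k+\nu_kb_k)-\sum_k(\pi_k-\pi_{k+1})\cdot\sigma_k.\label{eq:id}
\end{align}
For the prices of a priced policy, \eqref{eq:tau} bounds the bracket by $\tau_k(t_k-t_{k-1})$. Hence that policy maximizes the left side of \eqref{eq:id}, and every other maximizer satisfies (a) and (b) with the same prices.

\medskip\noindent\textbf{Step 1: An optimal priced policy exists, and it has $\sigma_N=\mathbf 0$.}

Both nodes have energy at time $0$, so Slater's condition holds in \eqref{eq:P}. Take an optimal point and Lagrange multipliers for \eqref{eq:Pb}--\eqref{eq:Pd}. Let $\tau_k\ge0$ be the multiplier of \eqref{eq:Pb}, and let $\pi_k$ consist of the tail sums, from index $k$, of the others. Then $\pi_k$ is nonincreasing, $\pi_{N+1}=\mathbf 0$, and (b) holds. Put
\[
H_{1,k}=\sup_{p\ge0}\{\mu_kg_1(p)-\lambda_kp\},\qquad H_{2,k}=\sup_{p\ge0}\{(1-\mu_k)g_2(p)-\nu_kp\}.
\]
The optimal point maximizes the Lagrangian subject to \eqref{eq:Pa}. So $0\le H_{i,k}\le\tau_k$, and $y_{i,k}>0$ requires that $H_{i,k}=\tau_k$ and that the power of node $i$ attain the supremum. If $\tau_k>0$, interval $k$ has no idle time.

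Suppose that $H_{1,k}<\tau_k$ or $H_{1,k}=0$. If $\lambda_k>0$, the source spends no energy in interval $k$, so $s_k\ge a_k>0$. Whether or not $\lambda_k>0$, it follows that $\lambda_{k+1}=\lambda_k$. The relay is treated in the same way. Thus
\begin{equation}\label{eq:stay}
H_{i,k}<\tau_k\ \text{ or }\ H_{i,k}=0\quad\Longrightarrow\quad\text{the energy price of node $i$ does not drop at $t_k$.}
\end{equation}

First, $H_{2,k}=\tau_k$ for all $k$. Otherwise the source alone fills interval $k$, with $H_{1,k}=\tau_k>0$, so $\mu_k>0$ and $q_k>0$. Then $\mu_{k+1}=\mu_k$, which forces $k<N$, and $\nu_{k+1}=\nu_k$ by \eqref{eq:stay}. Hence
\[
H_{2,k+1}=H_{2,k}<H_{1,k}\le H_{1,k+1}\le\tau_{k+1}.
\]
Repeating the argument contradicts $k<N$. It follows also that $\tau_k$ is nondecreasing.

Second, $\mu_k>0$ for $k\le N$. Otherwise let $k$ be the first index with $\mu_k=0$, so that $q_{k-1}=0$ and $H_{1,k}=0$. If $\tau_k>0$, the relay alone fills interval $k$ and sends data that it does not have. If $\tau_k=0$, then $\nu_k>0$, and repeated use of \eqref{eq:stay} gives $\nu_{N+1}=\nu_k>0$. Both cases are impossible. Since $g_1$ is unbounded, we also get $\lambda_k>0$.

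Third, $H_{1,k}=\tau_k>0$. Otherwise \eqref{eq:stay} gives $\lambda_{k+1}=\lambda_k$, so $H_{1,k+1}\le H_{1,k}$, and the hypothesis of \eqref{eq:stay} holds again at $k+1$. This leads to $\lambda_{N+1}>0$, a contradiction.

So $H_{1,k}=H_{2,k}=\tau_k>0$, which forces $0<\mu_k<1$ and $\lambda_k,\nu_k>0$. Both suprema are attained at positive powers, so (a) holds. Finally, all components of $\pi_N$ are positive, so (b) gives $\sigma_N=\mathbf 0$. Let $\theta^*$ be the value of $\mu_1$ for this policy.

\medskip\noindent\textbf{Step 2: This policy follows Sweep$(\theta^*)$.}

In any priced policy, if $\pi_{k+1}\ne\pi_k$ with $k<N$, then $\mu$ or $\nu$ drops. So $\lambda$ drops and both powers rise, and by (b) the state at $t_k$ is blocked.

Suppose that the policy ends in a blocked state. Let $t_k<t_l$ be consecutive members of the set formed by $0$, $T$ and the epochs of price changes. Evaluate \eqref{eq:W} at the pair of $\pi_{k+1}$, and let $n>k$. All powers used in $[t_k,t_n]$ are at least those of this pair. The transmission times of the two nodes there are thus bounded by the two terms of $W_n$, so $W_n\ge t_n-t_k$. Equality holds for $n=l$, since the powers are constant and the state at $t_l$ is blocked. The inequality is strict for $n>l$, since some node then uses a strictly higher power for a positive time.

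The pair therefore lies on the boundary of the admissible set, and $l$ is the largest index with equality. By (b), $\mu$ is unchanged at $t_k$ if $q_k>0$, and $\nu$ is unchanged if $r_k>0$. In either direction the boundary is met only once. By induction, the policy of Step 1 has the same powers and end-of-step states as Sweep$(\theta^*)$, until a step ends with $q=r=0$. This happens at $T$ at the latest.

\medskip\noindent\textbf{Step 3: The final state reveals the sign of $\theta-\theta^*$.}

It suffices to rule out two priced policies, both ending in blocked states, with
\begin{equation}\label{eq:cross}
\mu_1<\mu_1',\qquad r_N=0,\qquad q_N'=0.
\end{equation}
The theorem then follows by taking one of them to be a sweep and the other to be the policy of Step 1.

Suppose that \eqref{eq:cross} holds. Join the prices of each policy into a continuous path, parametrized by $\tau$. The path starts at $\tau=0$ and reaches $\pi_1$ with $\mu$ fixed. For $k<N$, it passes from $\pi_k$ to $\pi_{k+1}$ by lowering first $\nu$ and then $\mu$. After $\pi_N$, continue the first path by lowering $\nu$ to $0$, and the second by lowering $\mu$ to $0$. On the first path $\mu$ stays positive for all $\tau$. On the second it starts higher and reaches $0$ at a finite $\tau$. So the paths meet, at some price $\pi^*$ with time price $\tau^*$.

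Modify each policy as follows. Let $j$ be the number of indices $k\le N$ with $\tau_k<\tau^*$. Keep the policy up to $t_j$, where the state is blocked. Use the price $\pi^*$ from then on, including as $\pi_{N+1}$. If $j<N$, the pair of $\pi^*$ is at most that of $\pi_{j+1}$. It is thus admissible by Step 2, and it can be used until $T$ without idling. The drop from $\pi_j$ to $\pi^*$ affects only empty stores. For $0<j<N$ this follows from (b), and for $j=N$ it follows from \eqref{eq:cross}.

Both modified policies are therefore priced policies with the terminal price $\pi^*$, and their initial data prices are still $\mu_1$ and $\mu_1'$. The second has $j\ge1$, because the data price in $\pi^*$ is at most $\mu_1<\mu_1'$. They maximize the same objective in \eqref{eq:id}, so the second satisfies (a) and (b) with both price sequences.

In the second policy, the source transmits in interval $1$, because there is no idle time and the buffer starts empty. The relay transmits before $t_j$, because the state at $t_j$ is blocked. Let $k$ be the first interval in which it does. At $t_1,\dots,t_{k-1}$, both $q$ and $r$ are positive. By (b), both price sequences are constant on the intervals $1,\dots,k$. By (a), their initial prices give the same $P_1$ and the same $P_2$. Hence $\mu_1=\mu_1'$, which contradicts \eqref{eq:cross}.

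\end{document}
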